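\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Real-analytic coordinates]{Real-analytic coordinates for smooth CR-structures beyond strict pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

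\begin{document}

\begin{abstract}
We prove that a smooth finitely nondegenerate generic submanifold of finite type, of any codimension, is CR-diffeomorphic to a real-analytic CR manifold if and only if the jets of its formal Segre varieties extend holomorphically to a wedge. For CR manifolds of hypersurface type we obtain a local criterion that needs no nondegeneracy, pseudoconvexity or embeddability assumption. Both results extend the theorem of Kossovskiy and Zaitsev on strictly pseudoconvex hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the following question, which Kossovskiy and Zaitsev \cite{KZ} raised for real hypersurfaces.

\smallskip
\noindent{\bf Problem 1.} Characterize the smooth CR manifolds that are CR-diffeomorphic to real-analytic ones.
\smallskip

As in \cite{KZ}, such manifolds are called {\em analytically regularizable}. For a strictly pseudoconvex hypersurface $M$ the problem is solved in \cite{KZ}. By an observation of Webster \cite{We}, the $1$-jets of the formal Segre varieties of $M$ form a totally real submanifold $M_J$ of a jet space. The $2$-jets give a function on $M_J$. The criterion of \cite{KZ}, called Condition E, requires this function to extend holomorphically to all nearby jets based on the pseudoconvex side of $M$. The sequel \cite{KZ2} carries the criterion over to finite smoothness. Both papers use strict pseudoconvexity to make the leaf space of a Segre foliation into a manifold with boundary. We know of no earlier criterion of this kind for Levi-degenerate hypersurfaces or in higher codimension.

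The purpose of this paper is to treat both cases. We first state the results informally; exact definitions are in Section 2. Let $M$ be a finitely nondegenerate generic submanifold of CR dimension $n$, and let $Z$ be local holomorphic coordinates in the ambient space. Then one can select $n$ components $\eta$ of the jets of the formal Segre varieties so that $(Z,\eta)$ embeds $M$ locally as a maximally totally real submanifold $M_\eta$. This submanifold takes the place of $M_J$.

\begin{theorem}\label{T1}
Let $M$ be a smooth generic submanifold of a complex manifold, of arbitrary codimension, which is finitely nondegenerate and of finite type at every point. Then $M$ is analytically regularizable if and only if, near each point, the jets of its formal Segre varieties extend holomorphically to some wedge with edge $M_\eta$, smoothly up to the edge.
\end{theorem}

Only finitely many jets have to be tested. The theorem covers all Levi-nondegenerate submanifolds of higher codimension and all finitely nondegenerate hypersurfaces. The Levi form of the latter may change rank or be everywhere degenerate. Even for strictly pseudoconvex hypersurfaces the theorem strengthens \cite{KZ}, since an arbitrarily thin wedge replaces the whole pseudoconvex side.

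For hypersurfaces we can remove every assumption on $M$, provided the totally real embedding is allowed to vary.

\begin{theorem}\label{T2}
Let $M$ be any smooth CR manifold of hypersurface type, embeddable or not, and let $p\in M$. Then $M$ is analytically regularizable near $p$ if and only if a neighborhood of $p$ has a maximally totally real embedding into $\C^{\dim M}$ for which both $T^{1,0}M$ and $T^{0,1}M$ extend holomorphically to a wedge, smoothly up to the edge.
\end{theorem}

Example \ref{ex1} shows that Segre jets alone no longer decide the problem once finite nondegeneracy fails, even for pseudoconvex hypersurfaces of finite type in $\C^2$. Example \ref{ex2} shows that finite type cannot be omitted from Theorem \ref{T1}. We do not treat finite smoothness, nor finitely degenerate structures of codimension greater than one.

The proof of Theorem \ref{T2} takes from \cite{KZ} the idea of gluing two complex structures along $M$ and then applying the Newlander--Nirenberg and edge-of-the-wedge theorems. We replace the leaf space by a transversal, which makes convexity unnecessary. In higher codimension two opposite wedges do not form a manifold, and we argue differently. We normalize the $(r+1)$-jets of formal CR coordinates in terms of their $r$-jets, as in Cartan's method of moving frames. This yields real vector fields on a jet bundle, and their flows give the analytic coordinates. The normalization uses the closed Segre chains of Baouendi, Ebenfelt and Rothschild \cite{BER2}. It is modeled on the complete systems for CR maps of Kim and Zaitsev \cite{KiZ}, but it is attached to a single manifold rather than to a map between two.

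\section{Condition E for smooth CR manifolds}

Smooth means $C^\infty$, and we refer to \cite{BER} for the standard notions of CR geometry. Throughout, $M$ is a smooth CR manifold of CR dimension $n\ge1$ and CR codimension $d\ge 1$, with involutive bundle $\cV=T^{0,1}M$. We put
$$m=2n+d=\dim M,\qquad N=n+d.$$
We call $M$ {\em analytically regularizable at $p$} if $\cV$ is real-analytic in some smooth real chart near $p$. Equivalently, a neighborhood of $p$ is CR-diffeomorphic to a real-analytic generic submanifold of $\C^N$.

Let $E$ be a submanifold with defining map $\sigma$ near $e\in E$, and let $\nu$ be a vector at $e$ not tangent to $E$. A {\em wedge with edge $E$ in direction $\nu$} is a set $\{\xi\in U:\sigma(\xi)\in\Gamma\}$. Here $U$ is a neighborhood of $e$, and $\Gamma\not\ni0$ is an open convex cone containing $d\sigma(\nu)$. We often use the following fact.

\smallskip
\noindent{\bf (W)} {\em Let a smooth map $\Psi$ send $(E,e)$ into $(E',e')$, with $d\Psi(\nu)=\nu'$ modulo $T_{e'}E'$. Then every wedge in direction $\nu'$ contains the image of a wedge in direction $\nu$.}
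\smallskip

\noindent Indeed, $\sigma'\circ\Psi=C\sigma$ for a smooth matrix $C$ with $C(e)d\sigma(\nu)=d\sigma'(\nu')$.

A function on a generic submanifold $E$ {\em extends to a wedge} if it is the restriction of a function which is smooth near $e$ and holomorphic in that wedge. By Whitney's extension theorem, and up to shrinking the wedge, this is the same as having a holomorphic extension smooth up to the edge.

A {\em complex chart} at $p$ is a smooth map $\iota\colon M\to\C^m$, defined near $p$, such that $d\iota_1,\dots,d\iota_m$ form a basis of $\C T_p^*M$. (These are the hypo-analytic charts of \cite{BCT}.) Its image is maximally totally real. Real charts are a special case. For $0\ne v\in T_pM$, let $\cA(\iota,v)$ be the algebra of germs $f$ at $p$ such that $f\circ\iota^{-1}$ extends to some wedge with edge $\iota(M)$ in direction $i\,d\iota(v)$.

\begin{definition}\label{wc}
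The pair $(\iota,v)$ is a {\em wedge complexification} of $M$ at $p$ if each of $\cV$ and $\overline\cV$ has a local frame of vector fields $X$ with $X\iota_l\in\cA(\iota,v)$ for all $l$.
\end{definition}

We next give the coordinate form of this condition for a generic submanifold $M\subset\C^N$. Choose coordinates $Z=(z,w)\in\C^n\times\C^d$ with $dz$ injective on $T^{1,0}_pM$. Let $L_1,\dots,L_n$ be the $(1,0)$ vector fields on $M$ with $L_iz_j=\delta_{ij}$. They commute. The values $L^\alpha w(q)$ are the derivatives at $q$ of the series whose graph is the formal Segre variety of $q$. For $d=1$, the functions $L_iL_jw$ are the Fefferman type determinants $\Phi_{ij}$ of \cite{KZ}.

A smooth map $\eta\colon M\to\C^n$ is a {\em complement} at $p$ if $\det(\bar L_i\eta_j)(p)\neq0$. In that case $(Z,\eta)$ is a complex chart, and we denote its image by $M_\eta$. A {\em Segre complement} is a complement selected among the components of the $L^\alpha w$. One exists precisely when $M$ is finitely nondegenerate at $p$.

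\begin{definition}\label{E}
$M$ {\em satisfies Condition E at $p$ with respect to a complement $\eta$} if the functions $L_jw$ and $L_j\eta$, $1\le j\le n$, regarded as functions on $M_\eta$, extend to a common wedge with edge $M_\eta$.
\end{definition}

In the chart $(Z,\eta)$, the bundle $\cV$ is spanned by the $\partial/\partial\eta_j$, and $\overline\cV$ is spanned by
$$L_j=\frac{\partial}{\partial z_j}+(L_jw)\cdot\frac\partial{\partial w}+(L_j\eta)\cdot\frac\partial{\partial\eta}.$$
So Condition E says that this chart, with a suitable $v$, is a wedge complexification. By Lemma \ref{alg}(i) below, all the $L^\alpha w$ then extend. For a Segre complement, Condition E is therefore the condition in Theorem \ref{T1}.

Here are the local forms of our results.

\begin{theorem}\label{T3}
Let $M$ be a smooth abstract CR manifold and $p\in M$. Assume that

\smallskip
{\rm(a)} $d=1$, \quad or \quad {\rm(b)} $M$ is finitely nondegenerate and of finite type at $p$.
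\smallskip

\noindent Then $M$ is analytically regularizable at $p$ if and only if it has a wedge complexification at $p$.
\end{theorem}

\begin{theorem}\label{T4}
Let $M\subset\C^N$ be a smooth generic submanifold and $p\in M$.

{\rm(i)} Let $M$ be finitely nondegenerate and of finite type at $p$, and let $\eta$ be any Segre complement. Then $M$ is analytically regularizable at $p$ if and only if it satisfies Condition E at $p$ with respect to $\eta$.

{\rm(ii)} Let $M$ be a hypersurface, minimal at $p$. Then $M$ is analytically regularizable at $p$ if and only if it satisfies Condition E at $p$ with respect to some complement.
\end{theorem}

\begin{remark}
In case (i), Condition E is thus independent of the coordinates and of the Segre complement. For a strictly pseudoconvex hypersurface take $\eta_j=L_jw$. Then $M_\eta=M_J$, and we only ask that the $\Phi_{ij}$ extend to some wedge. By Theorem \ref{T4} and the necessity part of \cite{KZ}, they then extend over the whole pseudoconvex side.
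\end{remark}

Two examples show the role of the assumptions in (i).

\begin{example}\label{ex1}
Let $f(w)=\exp(-(-iw)^{-1/2})$ for $\im w\ge0$, extended smoothly to a neighborhood of $0$. It is flat at $0$ and has no other zeros with $\im w\ge0$. Put $g=z^2+f(w)$ and
$$M=\{\im w=|g|^2\}\subset\C^2.$$
This hypersurface is pseudoconvex and of type $4$ at $0$. It lies in $\{\im w\ge0\}$, so $g$ is CR on $M$. We have
$$Lw=\frac{4iz\bar g}{1-2i\bar gf'(w)},\qquad L\bar g=0.$$
Hence every $L^kw$ is a function of $(z,w,\bar g)$ that is holomorphic for $\im w>0$ and smooth up to $\im w=0$. For $k=2$, its derivative in $\bar g$ at the origin is $4i$. So all Segre jets are functions of $(z,w,L^2w)$, holomorphic over the pseudoconvex side and smooth up to the boundary. This is the direct analogue of the condition of \cite{KZ}.

Nevertheless, $M$ is not analytically regularizable at $0$. Suppose that $H\colon(M',0)\to(M,0)$ is a CR diffeomorphism with $M'\subset\C^2$ real-analytic. A smooth CR map of finite multiplicity from a real-analytic hypersurface into an essentially finite real-analytic one extends holomorphically \cite{BR}. This applies to $(g,w)\circ H$, which maps $M'$ into the Heisenberg hypersurface. Let $(\tilde g,\tilde w)$ be the extension and $J$ its Jacobian.

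On $M$ we have $dg\wedge dw=2z\,dz\wedge dw$. So $J|_{M'}$ is $z\circ H$ times a nonvanishing CR function. Thus $\{J=0\}$ is a smooth complex curve, and it contains the real curve $\gamma=H^{-1}(M\cap\{z=0\})$. Since $f$ is flat, the Taylor series of $\tilde g$ at $0$ is a multiple of $J^2$. Hence $\tilde g$ vanishes on $\{J=0\}$. But $\tilde g=f(w\circ H)\neq0$ on $\gamma\setminus\{0\}$, a contradiction.
\end{example}

\begin{example}\label{ex2}
Let $g$ be a real smooth function on $\R$, not analytic at $0$, and let
$$M=\{\im(w_1-g(w_2)z^2)=|z|^2,\ \im w_2=0\}\subset\C^3.$$
This manifold is CR-diffeomorphic to the product of the Heisenberg hypersurface and $\R$. It has the Segre complement $\eta=Lw_1=2i\bar z+2g(w_2)z$, and $L\eta=2g(w_2)$. Suppose $g(w_2)$ had an extension $\tilde g$ to a wedge. Then $d\tilde g\wedge dw_2$ would vanish on the edge, hence in the wedge. Pull $\tilde g$ back to a smooth half-disc in the wedge, parametrized by $w_2$ and with its diameter on the edge. This extends $g$ holomorphically to a half-disc, so $g$ is analytic by Schwarz reflection. Thus Condition E fails at $0$, although $M$ is regularizable.
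\end{example}

\section{Wedge algebras and the necessity of Condition E}

\subsection{The algebra of a wedge}
Fix $\iota$ and $v$, and write $\cA=\cA(\iota,v)$. Let $\partial_1,\dots,\partial_m$ be the commuting complex vector fields dual to $d\iota_1,\dots,d\iota_m$. We denote the coordinates of $\C^m$ by $\xi$.

If $\tilde f$ is an extension of $f\in\cA$, then $\bar\partial\tilde f$ vanishes to infinite order on the edge, by continuity. If $f=0$, then $\tilde f=0$ in a wedge, by the boundary uniqueness theorem \cite{Pi}.

\begin{lemma}\label{alg}
{\rm(i)} A holomorphic function of finitely many elements of $\cA$ lies in $\cA$. A vector field $X$ with all $X\iota_l\in\cA$ maps $\cA$ into itself.

{\rm(ii)} If the components of a complex chart $\kappa$ lie in $\cA$, then $\cA(\kappa,v)=\cA$.

{\rm(iii)} If $\kappa$ is a real chart and $f,\bar f\in\cA(\kappa,v)$, then $f$ is real-analytic in $\kappa$.
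\end{lemma}

\begin{proof}
(i) By (W), finitely many elements of $\cA$ extend to a common wedge. Further, $\partial\tilde f/\partial\xi_l$ extends $\partial_lf$, and $X=\sum(X\iota_l)\partial_l$.

(ii) The extension $\tilde\kappa$ maps $\iota(M)$ onto $\kappa(M)$. Its differential at $\iota(p)$ is complex linear and invertible, and sends $i\,d\iota(v)$ to $i\,d\kappa(v)$. So $\tilde\kappa$ is a local diffeomorphism which is biholomorphic on a wedge. Apply (W) to $\tilde\kappa$ and to its inverse.

(iii) By conjugating the extension of $\bar f$, we extend $f$ to the opposite wedge with edge $\R^m$. The edge-of-the-wedge theorem applies.
\end{proof}

\begin{lemma}\label{real}
Let $(\iota,v)$ be a wedge complexification. If the components of a real chart $\kappa$ lie in $\cA$, then $\cV$ is real-analytic in $\kappa$.
\end{lemma}

\begin{proof}
After reordering the $\kappa_l$, the bundle $\cV$ has a frame $\partial/\partial\kappa_j+\sum_{l>n}f_{jl}\,\partial/\partial\kappa_l$, $1\le j\le n$. This frame and its conjugate are obtained from the frames of Definition \ref{wc} by inverting matrices with entries in $\cA$. Hence $f_{jl}$ and $\bar f_{jl}$ lie in $\cA=\cA(\kappa,v)$, and Lemma \ref{alg}(iii) applies.
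\end{proof}

\subsection{The necessity of Condition E}
In Theorem \ref{T3} necessity is clear: take for $\iota$ a real chart in which $\cV$ is real-analytic.

For Theorem \ref{T4} we use Tumanov's theorem \cite{Tu}, \cite[Chapters VII, VIII]{BER}. It states that if a generic submanifold is minimal at a point, then the smooth CR functions defined on a given neighborhood of that point extend to a common wedge. Recall that finite type implies minimality.

\begin{proposition}\label{nec}
Let $M\subset\C^N$ be minimal at $p$, and let $\cV$ be real-analytic in a real chart $\kappa$ near $p$. Then there is $v$ such that $\cA(\kappa,v)$ contains the components of $Z$ and is preserved by $L_1,\dots,L_n$.
\end{proposition}

\begin{proof}
Let $Z'\colon M\to M'\subset\C^N$ be a CR diffeomorphism onto a generic submanifold, real-analytic in $\kappa$. The CR map $Z\circ Z'^{-1}$ extends to a wedge with edge $M'$. Since $M'$ is generic, the direction of this wedge is $i\,dZ'(v)$ modulo $TM'$, for some $v$. Compose with the holomorphic extension of $Z'\circ\kappa^{-1}$ and use (W). This shows that the components of $Z$ lie in $\cA(\kappa,v)$.

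Let $L'_1,\dots,L'_n$ be a frame of $\overline\cV$ that is real-analytic in $\kappa$. Then $L_j=\sum_iC_{ji}L_i'$, where $C$ is the inverse of the matrix $(L_i'z_l)$. The claim follows from Lemma \ref{alg}(i).
\end{proof}

Let $\eta$ be a complement with components in $\cA(\kappa,v)$. By Lemma \ref{alg}(ii), $\cA((Z,\eta),v)=\cA(\kappa,v)$. This algebra contains $L_jw$ and $L_j\eta$, so Condition E holds. By Proposition \ref{nec}, every Segre complement is of this kind. So is a suitable choice of $n$ components of $\kappa$. This proves necessity in both parts of Theorem \ref{T4}.

\section{The sufficiency of Condition E}

Let $(\iota,v)$ be a wedge complexification of $M$ at $p$. By Lemma \ref{real}, it is enough to find a real chart with components in $\cA$. After reordering the $\iota_l$, the bundle $\cV$ has a frame
\begin{equation}\label{frame}
A_j=\partial_j+\sum_{l>n}a_{jl}\,\partial_l,\qquad a_{jl}\in\cA,\quad 1\le j\le n.
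\end{equation}
These fields commute, because $\cV$ is involutive. The bundle $\overline\cV$ has a frame of the same form, possibly for another ordering. Neighborhoods and wedges will be shrunk without mention.

\subsection{Gluing complex structures in the case of hypersurface type}\label{s41}
Let $d=1$. Extend the coefficients of both frames to a wedge $W$. Perturbing $v$, we may assume that $v$ is not complex tangential. The extended $A_j$ are holomorphic in $W$, and they commute there by boundary uniqueness. So they define a holomorphic foliation of $W$. It is annihilated by the column $\omega$ of the $N$ forms
$$d\xi_l-\sum_ja_{jl}\,d\xi_j,\qquad l>n.$$
Thus $d\omega\equiv0$ modulo $\omega$ in $W$, and $\iota^*\omega$ spans the annihilator $\cV^\perp$. Let $\omega'$ be the corresponding column for $\overline\cV$.

Choose a real vector field $T$ on $M$ with $T(p)=v$. On $M\times\R$, with coordinates $(x,s)$, put $D=\partial_s-iT$. In this subsection {\em flat} means vanishing to infinite order on $s=0$. By Borel's lemma, a smooth function $\phi$ on $M$ has an extension with Taylor series $\sum_k(is)^kT^k\phi/k!$, and $D$ applied to this extension is flat. Let $S\colon M\times\R\to\C^m$ be such an extension of $\iota$. By (W), $S(x,s)\in W$ for small $s>0$.

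\begin{lemma}\label{ext}
Let $f$ be smooth near $(p,0)$. Suppose that, for $s>0$, the form $df$ lies pointwise in the span of $S^*\omega$. Then $f(\cdot,0)\in\cA$. The same holds with $\omega'$ in place of $\omega$.
\end{lemma}

\begin{proof}
For small $c\in\C^n$, let $\Psi(x,s,c)$ be the value at time $1$ of the solution of $\dot\xi=\sum c_jA_j(\xi)$ starting at $S(x,s)$. The image of $d\Psi$ at $(p,0,0)$ is
$$d\iota(T_pM)+\R\,i\,d\iota(v)+d\iota(\cV_p)=\C^m.$$
So $\Psi$ is a local diffeomorphism. Define a smooth function $\tilde f$ by $\tilde f(\Psi(x,s,c))=f(x,s)$. For small $\varepsilon$, the set $\Omega=\Psi(\{|c|<\varepsilon s\})$ is a wedge in direction $i\,d\iota(v)$, and it is contained in $W$.

The trajectories defining the points of $\Omega$ stay in $\Omega$, where the $A_j$ commute. Hence the sets $(x,s)=\mathrm{const}$ in $\Omega$ are pieces of leaves, and the flows of the $A_j$ act by translations in $c$.

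At a point with $c=0$, write $df=\sum\lambda_lS^*\omega_l$. The form $d\tilde f-\sum\lambda_l\omega_l$ vanishes on the tangent space of the leaf and on the image of $dS$. So it is zero, and $d\tilde f$ has type $(1,0)$ at this point. The flows are holomorphic and preserve $\tilde f$. Therefore $d\tilde f$ has type $(1,0)$ throughout $\Omega$.
\end{proof}

Let $\varrho(x,s)=(x,-s)$, and put
$$\theta^+=S^*\omega,\qquad\theta^-=\overline{\varrho^*S^*\omega'}.$$
The functions $DS$ and $D(a_{jl}\circ S)$ are flat, the latter because $\bar\partial a_{jl}$ vanishes to infinite order on the edge. Hence $\theta^+(D)$ and the Lie derivative $\mathcal L_D\theta^+$ are flat. The same is true of $\theta^-$, since $\varrho_*\bar D=-D$.

The pullbacks of $\theta^+$ and $\theta^-$ to $M=\{s=0\}$ both span $\cV^\perp$. So they are related by an invertible matrix $C$. Extend $C$ so that $DC$ is flat, and let $\beta=\theta^--C\theta^+$. At $s=0$, the form $\beta$ vanishes on $TM$ and on $D$, so it is zero there. Moreover, $\mathcal L_{\partial_s}\beta-i\mathcal L_T\beta$ is flat. By induction, all $s$-derivatives of $\beta$ vanish at $s=0$. Consequently
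$$\theta=\begin{cases}C\theta^+,& s\ge0,\\ \theta^-,& s\le0,\end{cases}$$
is a smooth column of $N$ forms on the $2N$-dimensional manifold $M\times\R$.

The kernel of $\theta$ at $(p,0)$ is $\cV_p\oplus\C D$. It meets its conjugate trivially, because $v$ is not complex tangential. So $\theta$ spans the $(1,0)$ forms of a smooth almost complex structure. For $s\neq0$ we have $d\theta\equiv0$ modulo $\theta$. By continuity, the structure is integrable everywhere.

The Newlander--Nirenberg theorem \cite{NN} gives holomorphic coordinates $F_1,\dots,F_N$ near $(p,0)$. Apply Lemma \ref{ext} to $F_l$ and $\omega$, and to $\overline{F_l\circ\varrho}$ and $\omega'$. It shows that $F_l|_M$ and $\bar F_l|_M$ lie in $\cA$. Hence so do all $\re F_l|_M$ and $\im F_l|_M$, and $m$ of these functions form a real chart. This proves Theorem \ref{T3} in case (a).

\subsection{Normalizing formal CR charts}\label{s42}
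Now let $d$ be arbitrary, and let $M$ be $k$-nondegenerate and of finite type at $p$. Put
$$h=d+1,\qquad r=2hk+1.$$
By an {\em $\cA$-function of $(x,c)$}, where $c$ is a complex vector variable, we mean a holomorphic function of $c$ and of finitely many $f_i(x)$ with $f_i\in\cA$.

\medskip
\noindent{\bf Step I. Formal CR charts.}
Taylor series at $x\in M$ are power series in $y=\iota-\iota(x)$. Those annihilated by the fields \eqref{frame} are the {\em formal CR functions}. By the formal Frobenius theorem, such a series is determined by its restriction to $y_1=\dots=y_n=0$, which can be prescribed freely. We call this restriction its {\em data}. By \eqref{frame}, its derivatives of order $\le\ell$ at $x$ are linear combinations, with coefficients in $\cA$, of the derivatives of order $\le\ell$ of the data. The same applies to series annihilated by $\overline\cV$, using the second frame.

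A {\em formal CR chart} at $x$ is an $N$-tuple $u=(z,w)$ of formal CR functions that vanish at $x$ and have independent differentials. Its $r$-jet is described by the vector $c$ of derivatives of orders $1,\dots,r$ of its data. Likewise, the $r$-jet of $\bar u$ is described by a vector $c^*$. This vector is a smooth function of $(x,c)$.

Fix a chart $u^0$ at $p$ with $\im dw=0$ at $p$, and let $c^0$ be its $r$-jet. Let $\cP$ be a small neighborhood of $(p,c^0)$ in the space of pairs $(x,c)$. Our aim is the following statement.

\begin{proposition}\label{norm}
To each $(x,c)\in\cP$ one can assign a formal CR chart $\hat u$ at $x$, with $r$-jet $c$, having the following property. The derivatives $\partial^\alpha\hat u(x)$ with $|\alpha|\le r+1$ are $\cA$-functions of $(x,c)$, and the derivatives $\partial^\alpha\overline{\hat u}(x)$ with $|\alpha|\le r+1$ are $\cA$-functions of $(x,c^*)$.
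\end{proposition}

The formal CR functions at $x$ are the functions on an $N$-dimensional formal manifold $\cX_x$. Their conjugates are the functions on a second one, $\cY_x$. The ring of all Taylor series at $x$ defines a formal submanifold $\cM_x\subset\cX_x\times\cY_x$ of codimension $d$, the formal complexification of $M$. It projects submersively onto both factors.

\medskip
\noindent{\bf Step II. Reflection of charts.}
Consider any formal submanifold $\cM\subset\cX\times\cY$ with these dimensions and submersive projections. No reality condition is imposed. Two points are {\em incident} if they form a pair in $\cM$. A chart $u=(z,w)$ on $\cX$ is {\em admissible} if $\cM$ is a graph $w=Q(z,\zeta)$, $\zeta\in\cY$. Charts on $\cY$ are treated symmetrically.

The chart $u^0$ is admissible for $\cM_p$. The $k$-nondegeneracy of $M$ at $p$ means that, for $\cM_p$, the map
\begin{equation}\label{nondeg}
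\zeta\mapsto\bigl(Q_{z^\alpha}(0,\zeta)\bigr)_{|\alpha|\le k}
\end{equation}
has rank $N$ at $0$; see \cite[Chapter XI]{BER}. This property holds for every admissible chart, and by conjugation it holds on either factor.

A {\em family of charts} is an $N$-tuple $u(t;\cdot)$ of functions depending on formal parameters $t$, such that $u(0;\cdot)$ is a chart. Its {\em center} $q(t)$ is defined by $u(t;q(t))=0$. Two families {\em agree to order $\ell\ge1$} if $\tilde u-u\in(u)^{\ell+1}$, where $(u)$ is the ideal generated by the components of $u$. They then have the same center.

Suppose that $u(0;\cdot)$ is admissible, and write $\cM$ as $w=Q(t;z,\zeta)$ in the coordinates $u$. Given a linear map $\Pi$ with values in $\C^n$ and a new parameter $\tau\in\C^n$, define the {\em reflection} $u'=(z',w')$ of $u$ by
\begin{equation}\label{refl}
z'=\Pi\bigl(Q_{z^\alpha}(t;0,\zeta)-Q_{z^\alpha}(0;0,0)\bigr)_{1\le|\alpha|\le k}-\tau,\qquad w'=Q(t;0,\zeta).
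\end{equation}
These are functions on $\cY$, independent of any choice of coordinates there. If \eqref{nondeg} has rank $N$, then $u'$ is a family of charts for a suitable $\Pi$. Whenever $u'$ is a family of charts, it is admissible, because $\{w'=0\}$ is the set of points incident to $q(t)$. Its center is then incident to $q(t)$, and depends immersively on $\tau$.

\begin{lemma}\label{loss}
Let $\ell\ge1$, and suppose that $u'$ is a family of charts. If $\tilde u$ agrees with $u$ to order $\ell+k$, then $\tilde u'$ is a family of charts which agrees with $u'$ to order $\ell$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\C[[t,z,\zeta]]$ generated by $z$ and $Q(t;0,\zeta)$. It contains $Q(t;z,\zeta)$. Hence on $\cM$ we have $\tilde z=z+e_1$ and $\tilde w=Q+e_2$, with $e_1,e_2\in I^{\ell+k+1}$. The identity $\tilde Q(t;z+e_1,\zeta)=Q(t;z,\zeta)+e_2$ gives $\tilde Q-Q\in I^{\ell+k+1}$. Differentiating at most $k$ times in $z$ and setting $z=0$, we obtain
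$$\tilde Q_{z^\alpha}(t;0,\zeta)-Q_{z^\alpha}(t;0,\zeta)\in(w')^{\ell+1},\qquad|\alpha|\le k.$$
The claim now follows from \eqref{refl}.
\end{proof}

\medskip
\noindent{\bf Step III. Closed Segre chains.}
Start with an admissible chart $u_0=u$ on $\cX$ and reflect $2h$ times. At the $i$-th step use a linear map $\Pi_i$ and a new parameter $t_i\in\C^n$. This gives $u_1,\dots,u_{2h}$, alternately on $\cY$ and $\cX$. Choose the $\Pi_i$ once and for all so that every $u_i$ is a family of charts for the pair $(\cM_p,u^0)$. Call a pair $(\cM,u)$ {\em regular} if the same is true for it, with these $\Pi_i$.

For a regular pair, let $q_i(t_1,\dots,t_i)$ be the center of $u_i$. By Lemma \ref{loss} and the choice of $r$,
\begin{equation}\label{finite}
\text{regularity and all the $q_i$ depend only on $\cM$ and the $r$-jet of $u$.}
\end{equation}

Let $\cC_i$ be the formal manifold of chains $q_0=0,q_1,\dots,q_i$ in which consecutive points are incident. It has dimension $in$. The centers define a map $(t_1,\dots,t_i)\mapsto(q_1,\dots,q_i)$ into $\cC_i$. Its differential is block triangular with injective diagonal blocks, so it is an isomorphism.

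Let $\cD\subset\cC_{2h}$ consist of the chains with $q_{h+i}=q_{h-i}$ for $1\le i\le h$. It projects isomorphically onto $\cC_h$. Put $t'=(t_1,\dots,t_h)$ and $t''=(t_{h+1},\dots,t_{2h})$. Then $\cD$ is a graph $t''=\psi(t')$. Since $q_{2h}=0$ on $\cD$, we can write
\begin{equation}\label{G}
G(t',\delta):=u\bigl(q_{2h}(t',\psi(t')+\delta)\bigr)=B(t')\delta+O(|\delta|^2).
\end{equation}
By \eqref{finite}, the matrix $B$ depends only on $\cM$ and the $r$-jet of $u$.

The next lemma is a form of a result in \cite[\S2]{BER2}. Ranks in it are taken over fields of fractions.

\begin{lemma}\label{rank}
The matrix $B^0$ of the pair $(\cM_p,u^0)$ has rank $N$.
\end{lemma}

\begin{proof}
We use the finite type criterion of \cite[Theorem 1.1 and \S2]{BER2}: for a formal generic manifold of finite type, the end point map $q_{d+1}$ on $\cC_{d+1}$ has rank $N$.

Write $q_i=(z^i,w^i)$ in fixed admissible charts on $\cX_p$ and $\cY_p$. Then $z^1,\dots,z^{2h}$ are coordinates on $\cC_{2h}$, and $z^1,\dots,z^h$ are coordinates on $\cD$. Each $w^{i+1}$ is a function of $(z^{i+1},z^i,w^i)$ with invertible Jacobian in $w^i$.

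By the criterion, the matrix $\partial w^h/\partial(z^1,\dots,z^{h-1})$ has rank $d$. It depends only on $z^1,\dots,z^h$. By the chain rule, $\partial w^{2h}/\partial(z^1,\dots,z^{h-1})$ is its product with an invertible matrix, and so has rank $d$ after restriction to $\cD$. Adding the columns $\partial/\partial z^{2h}$, we see that the Jacobian of $q_{2h}$ has rank $N$ along $\cD$. Finally, $\partial G/\partial t'=0$ for $\delta=0$, so this rank is the rank of $B^0$.
\end{proof}

\medskip
\noindent{\bf Step IV. Proof of Proposition \ref{norm}.}
Let $\mathcal H$ be the finite-dimensional space of homogeneous polynomial maps $\C^N\to\C^N$ of degree $r+1$. By Lemma \ref{rank}, the linear map $P\mapsto P(B^0(t')\delta)$ is injective on $\mathcal H$. So there is a linear map $\lambda\colon\C[[t',\delta]]^N\to\mathcal H$ with
$$\lambda\bigl(P(B^0\delta)\bigr)=P\qquad(P\in\mathcal H),$$
which involves only finitely many coefficients, all of degree $r+1$ in $\delta$. For a regular pair put $\Lambda(\cM,u)=\lambda(G)$.

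Every chart with the same $r$-jet as $u$ has the form $\tilde u=u+P(u)+O(|u|^{r+2})$ with $P\in\mathcal H$. By \eqref{finite} and \eqref{G},
\begin{equation}\label{affine}
\Lambda(\cM,\tilde u)=\Lambda(\cM,u)+\lambda\bigl(P(B\delta)\bigr).
\end{equation}

Steps II and III use only finitely many differentiations, substitutions and applications of the formal implicit function theorem. Write $\cM$ as $w=Q(z,\zeta)$, using $u$ and any chart $\zeta$ on $\cY$. Then regularity is an open condition on finitely many Taylor coefficients of $Q$. On regular pairs, $\Lambda$ and each coefficient of $B$ are holomorphic functions of finitely many of these coefficients.

Now let $(x,c)\in\cP$. Let $u$ be the formal CR chart at $x$ whose data are the polynomials of degree $\le r$ given by $c$. Let $\zeta$ be the chart on $\cY_x$ whose data are the coordinate functions. We obtain $Q$ by expressing $w$ in terms of $(z,\zeta)$ instead of $y$. By Step I, each coefficient of $Q$ is therefore an $\cA$-function of $(x,c)$.

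At $(p,c^0)$ the pair $(\cM_x,u)$ is regular and $B=B^0$, by \eqref{finite}. Hence, for small $\cP$, all these pairs are regular and the linear map $P\mapsto\lambda(P(B\delta))$ is invertible. By \eqref{affine}, there is a unique $P$ such that $\hat u=u+P(u)$ satisfies
\begin{equation}\label{normalized}
\Lambda(\cM_x,\hat u)=0.
\end{equation}
The coefficients of $P$ are $\cA$-functions of $(x,c)$. This proves the assertion on $\hat u$. Note that, by \eqref{affine}, the $r$-jet of a chart and equation \eqref{normalized} determine its $(r+1)$-jet.

Repeat the construction with $\cX$ and $\cY$ interchanged, and with $\bar u^0,\bar\Pi_i,\bar\lambda$ in place of $u^0,\Pi_i,\lambda$. This gives a function $\Lambda^*$ of charts on $\cY_x$. The same argument shows that the equation $\Lambda^*=0$ determines the $(r+1)$-jet of such a chart as an $\cA$-function of $x$ and its $r$-jet. If $\cM_x$ is given by $w=Q(z,\bar u)$, then it is also given by $\bar w=\bar Q(\bar z,u)$. Hence
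$$\Lambda^*(\cM_x,\bar u)=\overline{\Lambda(\cM_x,u)}$$
for every chart $u$ with $r$-jet in $\cP$. In particular $\Lambda^*(\cM_x,\overline{\hat u})=0$. As $\overline{\hat u}$ has $r$-jet $c^*$, the second assertion follows. \qed

\subsection{End of proof of the main results}
We keep the setting of Section \ref{s42} and construct real vector fields $X_b$ on $\cP$, depending linearly on $b\in\R^m$.

Let $(x,c)\in\cP$ and $\hat u=(z,w)$. Define $e_b\in T_xM$ by
$$(\re dz,\im dz,\re dw)(e_b)=b.$$
This is possible by the choice of $u^0$. The numbers $e_b\iota_l$ are found by inverting a matrix made of the first derivatives of $\hat u$ and $\overline{\hat u}$. So they are $\cA$-functions of $(x,c,c^*)$.

Let $U$ be a smooth map with Taylor series $\hat u$ at $x$. For $x'$ near $x$, let $c(x')$ consist of the derivatives $\partial^\alpha U(x')$, $1\le|\alpha|\le r$, in the data variables. Let $X_b(x,c)$ be the derivative of $x'\mapsto(x',c(x'))$ in direction $e_b$.

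The functions $A_jU$ vanish to infinite order at $x$. Hence the $r$-jet at $x'$ of $U-U(x')$ differs from the formal CR $r$-jet given by $c(x')$ by $O(|x'-x|^\infty)$. The same then holds for their conjugates. Consequently
$$X_b\iota_l=e_b\iota_l,\qquad X_bc_\alpha=\sum_l(e_b\iota_l)\,\partial_l\partial^\alpha\hat u(x),\qquad X_bc^*_\alpha=\sum_l(e_b\iota_l)\,\partial_l\partial^\alpha\overline{\hat u}(x).$$
By Proposition \ref{norm}, all right-hand sides are $\cA$-functions of $(x,c,c^*)$. Put $\Xi=(\iota,c,c^*)$ and $\Xi^0=\Xi(p,c^0)$. Replacing the finitely many elements of $\cA$ involved by their extensions to a wedge $W$, we get
$$X_b\,\Xi=\sum_{i=1}^mb_iR_i(\Xi).$$
Here the maps $R_i$ are smooth near $\Xi^0$, and holomorphic wherever their first argument lies in $W$.

For small {\em complex} $b\in\C^m$, let $\Psi(b)$ be the value at time $1$ of the solution of
$$\dot\Xi=\sum_ib_iR_i(\Xi),\qquad\Xi(0)=\Xi^0.$$
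The value at time $s\in[0,1]$ is $\Psi(sb)$. The map $\Psi$ is smooth, and its differential at $0$ is the complex linear map $b\mapsto\sum b_iR_i(\Xi^0)$. Let $\Psi_1$ be its first component, with values in $\C^m$.

For real $b$, the solution is the image of the integral curve of $X_b$ through $(p,c^0)$. So $\Psi_1(b)=\iota(\phi(b))$ for a smooth map $\phi\colon(\R^m,0)\to(M,p)$ with $d\phi_0(b)=e_b$. Thus $\kappa=\phi^{-1}$ is a real chart.

By (W), $\Psi_1$ maps some wedge $W'=\{|b|<\varepsilon,\ \im b\in\Gamma\}$ in direction $i\,d\kappa(v)$ into $W$. If $b\in W'$, then $sb\in W'$ for $0<s\le1$. So the $R_i$ are holomorphic along the whole trajectory after time $0$. It follows that $\partial[\Psi(sb)]/\partial\bar b$ solves a homogeneous linear differential equation in $s$ with zero initial value, and hence vanishes. Therefore $\Psi_1$ is holomorphic in $W'$.

We have shown that the components of $\iota$ lie in $\cA(\kappa,v)$. By Lemma \ref{alg}(ii), $\cA=\cA(\kappa,v)$, so $\cA$ contains the components of the real chart $\kappa$. Lemma \ref{real} completes the proof of Theorem \ref{T3}.

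Theorem \ref{T2} is case (a) of Theorem \ref{T3}. Sufficiency in Theorem \ref{T4} also follows, since Condition E provides a wedge complexification.

To deduce Theorem \ref{T1} from Theorem \ref{T4}(i), we check that the local analytic structures are compatible. This is a known reflection principle \cite{BJT,Tu}, and here it has a short proof. Let $\cV$ be real-analytic in two real charts $\kappa$ and $\kappa'$ near $p$. Take a generic CR embedding $Z'$ that is real-analytic in $\kappa'$, and a Segre complement $\eta'$ for it. The complex chart $(Z',\eta')$ is real-analytic in $\kappa'$, so $\kappa'$ is a holomorphic function of it. By Proposition \ref{nec}, the components of $(Z',\eta')$ lie in $\cA(\kappa,v)$ for some $v$. Hence so do the real-valued components of $\kappa'$, and they are real-analytic in $\kappa$ by Lemma \ref{alg}(iii). The local charts therefore form a real-analytic atlas on $M$ in which $\cV$ is real-analytic. \qed

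\end{document}
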